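\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{assum}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\hB}{\widehat B}
\newcommand{\tB}{\widetilde B}
\newcommand{\hF}{\widehat F}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\hK}{\widehat K}

\title{A Short Proof of the Convergence Rates for Thresholding Principal Orthogonal Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The POET estimator of Fan, Liao and Mincheva (2013) keeps the leading principal components of a sample covariance matrix and thresholds the remainder. We give a short proof of its rates of convergence under the original assumptions, which allow serial dependence, tied eigenvalues, adaptive thresholds and an unknown number of factors. The diagonal of the sample covariance bounds the estimated loadings, and one use of the eigenvector equation turns this bound into a uniform error bound. The rates for the idiosyncratic covariance, the full covariance and their inverses follow in a few lines each. No eigenvector perturbation theorem, Woodbury expansion or earlier result on factor models is used. In particular, consistency of the selected number of factors is proved rather than quoted.
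\end{abstract}

\section{Introduction}

Large panels in finance, economics and genomics are often driven by a few unobserved variables. Their covariance matrices are dense, but may become sparse once those variables are accounted for. The approximate factor model (Chamberlain and Rothschild, 1983) expresses this as
\begin{equation}\label{model}
y_t=Bf_t+u_t,\qquad t=1,\dots,T.
\end{equation}
Only $y_t\in\mathbb R^p$ is observed. The matrix $B=(b_1,\dots,b_p)'$ contains the loadings, $f_t\in\mathbb R^K$ the factors, and $u_t$ the idiosyncratic errors. We let $p,T\to\infty$ with $K$ fixed. With the normalization $\E f_t=0$ and $\cov(f_t)=I_K$, the covariance of $y_t$ is
\[
\Sigma=BB'+\Sigma_u,\qquad \Sigma_u=\cov(u_t)=(\sigma_{ij}).
\]
Sparsity of $\Sigma_u$ is measured by $m_p=\max_i\sum_j|\sigma_{ij}|^q$ for some $q\in[0,1]$, with $0^0=0$.

Fan, Liao and Mincheva (2013), henceforth FLM, introduced the POET estimator for this model. Their main results, Theorems 3.1 and 3.2 of arXiv:1201.0175, give its rates for $\Sigma_u$, $\Sigma$ and their inverses. Their proof estimates the factors uniformly in time, passes to the loadings and then to the residuals, and treats $\Sigma^{-1}$ by a six-term Woodbury expansion. It runs through fourteen lemmas. The control of the adaptive thresholds is imported from Fan, Liao and Mincheva (2011), and the consistency of the estimated $K$ from Bai and Ng (2002).

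We prove the same theorems from one deterministic inequality, Proposition \ref{main}, which compares the estimated loadings directly with $B$. Each inverse then needs only the identity $A_1^{-1}-A_2^{-1}=A_1^{-1}(A_2-A_1)A_2^{-1}$. For known $K$, the proof consists of that proposition and Sections \ref{prelim}--\ref{pf2}. Section \ref{rank} treats the estimated $K$. The outside results we use are four general inequalities, stated in Appendix \ref{tools}.

The closest earlier simplification is that of Fan, Liu and Wang (2018), who separated the deterministic and probabilistic parts of the analysis, as we do. They reduce the rates to three bounds, on a pilot covariance, its leading eigenvalues and the entries of its leading eigenvectors. They take $K$ known and the leading eigenvalues distinct, and verify the bounds for independent observations. Fan, Wang and Zhong (2018) obtain the eigenvector bound from a general $\ell_\infty$ perturbation theorem; see Cape, Tang and Priebe (2019) and Damle and Sun (2020) for later theorems of that kind. Habibnia and Kazemzadeh (2026, Section 2.4) observe that an entrywise bound on the sample covariance controls its rank-$K$ truncation even under ties, by way of the population principal components. (Their proof is in a supplement that we have not consulted.) Our argument needs neither the population principal components nor a perturbation theorem for eigenvectors.

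Several ingredients are borrowed. Expanding the eigenvector equation around a data-dependent rotation is the method of Bai (2003). Bai and Ng (2020) streamline it, and Barigozzi (2022) and Zhang, Barigozzi and Cho (2026) work, as we do, with the $p\times p$ covariance. Bounding eigenvector entries by the diagonal of the matrix is a familiar device. The thresholding step is that of Bickel and Levina (2008) and Rothman, Levina and Zhu (2009). Reducing over-selection of $K$ to the norm of the error matrix is also standard; compare Amengual and Watson (2007). We bound that norm by the method of Ahlswede and Winter (2002), with a stopping rule added so that strong mixing suffices. Related matrix inequalities are given by Tropp (2012) under independence and by Banna, Merlev\`ede and Youssef (2016) under $\beta$-mixing.

Section 2 states the deterministic inequality and defines the estimator. Section 3 lists the assumptions and the theorems, and Section 4 concludes. The proofs are in the appendix. We write $\|A\|$, $\|A\|_F$, $\|A\|_1$ and $\|A\|_{\max}$ for the spectral norm, the Frobenius norm, the largest absolute column sum and the largest absolute entry. For symmetric $A$ we have $\|A\|\le\|A\|_1$. The semidefinite order is $\preceq$. The letters $c$ and $C$ denote positive constants that do not depend on $p$ or $T$ and may change from line to line.

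\section{Principal Components and the Estimator}

\subsection{Principal components of a perturbed low-rank matrix}

Let $S$ be a positive semidefinite $p\times p$ matrix with eigenvalues $\hat\lambda_1\ge\dots\ge\hat\lambda_p$ and orthonormal eigenvectors $\hat\xi_1,\dots,\hat\xi_p$. Put
\[
V=\mathrm{diag}(\hat\lambda_1,\dots,\hat\lambda_K),\qquad
\hB=(\hat\xi_1,\dots,\hat\xi_K)V^{1/2}=(\hat b_1,\dots,\hat b_p)'.
\]
Thus $S\hB=\hB V$, $\hB'\hB=V$ and $\hB\hB'\preceq S$.

\begin{prop}\label{main}
Suppose that $\lambda_{\min}(B'B)\ge ap$ with $a>0$, and that $\|b_i\|\le\mu$ and $S_{ii}\le\mu^2$ for all $i$. If $\|S-BB'\|_1\le p\delta$ with $\delta\le a/2$, then $\hat\lambda_K\ge ap/2$, $\max_i\|\hat b_i\|\le\mu$, and there is an orthogonal $K\times K$ matrix $Q$ with
\[
\max_{i\le p}\|\hat b_i-Q'b_i\|\le 4\mu\delta/a .
\]
\end{prop}

A row-wise perturbation bound has to show that the perturbed eigenvectors are spread over the coordinates. For a semidefinite matrix this is immediate from $\|\hat b_i\|^2\le S_{ii}$, which is why the proof is short.

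\subsection{POET}

From now on $Y=(y_1,\dots,y_T)$, $U=(u_1,\dots,u_T)$, $F=(f_1,\dots,f_T)'$ and $S=T^{-1}YY'$. Removing $k$ principal components leaves the residuals $\hat u_t=y_t-\sum_{j\le k}\hat\xi_j\hat\xi_j'y_t$. By the singular value decomposition of $Y$, these are the least squares residuals of FLM. Their sample covariance is
\[
R=(\hat r_{ij})=\frac1T\sum_{t=1}^T\hat u_t\hat u_t'=S-\sum_{j\le k}\hat\lambda_j\hat\xi_j\hat\xi_j'.
\]
For a constant $C_*>0$, the adaptive thresholds (Cai and Liu, 2011) are
\begin{equation}\label{tau}
\tau_{ij}=C_*\hat\theta_{ij}^{1/2}\omega_T,\qquad
\hat\theta_{ij}=\frac1T\sum_{t=1}^T(\hat u_{it}\hat u_{jt}-\hat r_{ij})^2,\qquad
\omega_T=\sqrt{\frac{\log p}{T}}+\frac1{\sqrt p}.
\end{equation}
Let $s_{ij}=s_{ji}$ be any functions such that $s_{ij}(z)=0$ for $|z|\le\tau_{ij}$ and $|s_{ij}(z)-z|\le\tau_{ij}$ for all $z$. The matrix $\hS_u$ has diagonal entries $\hat r_{ii}$ and off-diagonal entries $s_{ij}(\hat r_{ij})$. The POET estimator is
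\[
\hS=\sum_{j\le k}\hat\lambda_j\hat\xi_j\hat\xi_j'+\hS_u .
\]

\subsection{POET with an estimated number of factors}

Fix an upper bound $\bar K\ge K$. The criterion of Bai and Ng (2002), written in terms of eigenvalues, selects
\begin{equation}\label{Khat}
\hK=\mathop{\mathrm{argmin}}_{0\le k\le\bar K}\{\log W_k+kg\},\qquad W_k=\frac1p\sum_{j>k}\hat\lambda_j .
\end{equation}
The penalty $g$ is either $\frac{p+T}{pT}\log\frac{pT}{p+T}$ or $\frac{p+T}{pT}\log\min(p,T)$. In Section 3 every estimator is computed with $k=\hK$.

\section{Asymptotic Properties}

\subsection{Assumptions}

The following are the conditions of FLM. All constants in them are positive and independent of $p$ and $T$.

\begin{assum}\label{a1}
The eigenvalues of $p^{-1}B'B$ stay in a compact subset of $(0,\infty)$.
\end{assum}

\begin{assum}\label{a2}
(i) The process $(f_t,u_t)$ is strictly stationary, with $\E u_t=0$ and $\E u_tf_t'=0$.\\
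(ii) $\lambda_{\min}(\Sigma_u)>c_1$, $\|\Sigma_u\|_1<c_2$ and $\min_{i,j}\var(u_{it}u_{jt})>c_1$.\\
(iii) For all $i$, $j$ and $s>0$, $P(|u_{it}|>s)\le e^{-(s/c_3)^{r_1}}$ and $P(|f_{jt}|>s)\le e^{-(s/c_4)^{r_2}}$.
\end{assum}

\begin{assum}\label{a3}
The strong mixing coefficients of $(f_t,u_t)$ satisfy $\alpha(n)\le e^{-c_5n^{r_3}}$ for $n\ge1$.
\end{assum}

\begin{assum}\label{a4}
For all $s$ and $t$: (i) $\|B\|_{\max}<M$; (ii) $\E(u_s'u_t-\E u_s'u_t)^4<Mp^2$; (iii) $\E\|B'u_t\|^4<Mp^2$.
\end{assum}

Set $\gamma^{-1}=3r_1^{-1}+1.5r_2^{-1}+r_3^{-1}+1$. FLM also require $\gamma^{-1}>2$, which we do not use.

\subsection{The idiosyncratic covariance}

\begin{thm}[FLM, Theorem 3.1]\label{t1}
Let Assumptions \ref{a1}--\ref{a4} hold, with $\log p=o(T^{\gamma/6})$ and $T=o(p^2)$. If $C_*$ is a sufficiently large constant, then
\[
\|\hS_u-\Sigma_u\|=O_p(m_p\omega_T^{1-q}).
\]
If also $m_p\omega_T^{1-q}\to0$, then $\lambda_{\min}(\hS_u)\ge c_1/2$ with probability tending to one, and
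\[
\|\hS_u^{-1}-\Sigma_u^{-1}\|=O_p(m_p\omega_T^{1-q}).
\]
\end{thm}

\subsection{The covariance and precision matrices}

Relative error is measured by $\|A\|_\Sigma=p^{-1/2}\|\Sigma^{-1/2}A\Sigma^{-1/2}\|_F$.

\begin{thm}[FLM, Theorem 3.2]\label{t2}
In the setting of Theorem \ref{t1},
\[
\|\hS-\Sigma\|_\Sigma=O_p\Big(\frac{\sqrt p\log p}{T}+m_p\omega_T^{1-q}\Big),\qquad
\|\hS-\Sigma\|_{\max}=O_p(\omega_T).
\]
If also $m_p\omega_T^{1-q}\to0$, then $\hS$ is invertible with probability tending to one, and
\[
\|\hS^{-1}-\Sigma^{-1}\|=O_p(m_p\omega_T^{1-q}).
\]
\end{thm}

\begin{remark}\label{rem}
The proofs of Theorems \ref{t1} and \ref{t2} use only that $\delta_T\le\omega_T\to0$, where
\[
\delta_T=\sqrt{\frac{\log p}{T}}+\frac1p .
\]
Both theorems therefore hold with $\delta_T$ in place of $\omega_T$, in the thresholds and in the rates. The same order is known for the average error of the loadings (Zhang, Barigozzi and Cho, 2026). In these two proofs, Assumption \ref{a4}(ii) and the condition $T=o(p^2)$ serve only to estimate $K$.
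\end{remark}

\subsection{Factors and loadings}

The estimated factors are $\hat f_t=V^{-1}\hB'y_t$. Put $\hF=(\hat f_1,\dots,\hat f_T)'$ and $H=T^{-1}V^{-1}\hF'FB'B$. The next result is the starting point of the original proof. Here it is not needed for the covariance rates, and we include it for completeness.

\begin{thm}[FLM, Theorem 3.3]\label{t3}
In the setting of Theorem \ref{t1},
\[
\max_{i\le p}\|\hat b_i-Hb_i\|=O_p(\omega_T),\qquad
\max_{t\le T}\|\hat f_t-Hf_t\|=O_p\Big(\frac1{\sqrt T}+\frac{T^{1/4}}{\sqrt p}\Big).
\]
\end{thm}

\section{Conclusion and Discussion}

The rates of POET rest on one fact: the rows of $S-BB'$ have small average absolute value. Proposition \ref{main} converts this into a uniform bound on the loadings, and the rest is matrix algebra. The factors are needed only to keep $\hat\theta_{ij}$ away from zero and infinity, and a crude bound on their average error is enough for that. Since the proposition is deterministic, it applies equally to any positive semidefinite pilot estimator that is entrywise close to $\Sigma$.

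\appendix
\bigskip
\begin{center}{\Large\bf APPENDIX}\end{center}

\section{Four general inequalities}\label{tools}

\noindent\textbf{Weyl} (Bhatia, 1997, Chapter III). Adding a matrix $A$ changes each ordered singular value by at most $\|A\|$. The same holds for eigenvalues when both matrices are symmetric.

\medskip\noindent\textbf{Golden--Thompson} (Bhatia, 1997, Section IX.3). For symmetric matrices, $\tr\,e^{A_1+A_2}\le\tr(e^{A_1}e^{A_2})$.

\medskip\noindent\textbf{Davydov} (1968). Let $X$ be a real function of a process up to time $t$, and $Z$ a real function of it from time $t+n$ on. Then $|\cov(X,Z)|\le C\alpha(n)^{1/2}(\E X^4\,\E Z^4)^{1/4}$, with $C$ absolute.

\medskip\noindent\textbf{Bernstein} (Merlev\`ede, Peligrad and Rio, 2011, Theorem 1 and Remark 1). Let $Z_t$ be centered real variables with mixing coefficients at most $e^{-c_5n^{r_3}}$ and with $P(|Z_t|>s)\le e^{1-(s/b)^\kappa}$ for all $s>0$. Suppose that $\beta=(\kappa^{-1}+r_3^{-1})^{-1}<1$. There is $C=C(b,\kappa,c_5,r_3)$ such that, for $T\ge4$ and $x\ge C$,
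\[
P\Big(\Big|\sum_{t=1}^TZ_t\Big|\ge x\Big)\le Te^{-x^\beta/C}+2e^{-x^2/(CT)}.
\]
(We have merged the last two terms of their bound. Their variance parameter is bounded by Davydov's inequality.)

\section{Proof for Section 2}

\begin{proof}[Proof of Proposition \ref{main}]
Let $N=S-BB'$, so that $\|N\|\le\|N\|_1\le p\delta$. Weyl's inequality gives $\hat\lambda_K\ge ap/2$. The diagonal of $\hB\hB'\preceq S$ gives $\|\hat b_i\|\le\mu$. The eigenvector equation $\hB=S\hB V^{-1}$ reads
\begin{equation}\label{eig}
\hB=BG+D,\qquad G=B'\hB V^{-1},\qquad D=N\hB V^{-1}.
\end{equation}
The $i$th row of $D$ is $d_i'=\sum_jN_{ij}\hat b_j'V^{-1}$, so $\|d_i\|\le p\delta\mu/\hat\lambda_K\le2\mu\delta/a$. Since $\hB'S\hB=V^2$ and $\|\hB V^{-1}\|^2=1/\hat\lambda_K$,
\[
G'G=V^{-1}\hB'(S-N)\hB V^{-1},\qquad \|G'G-I_K\|\le\|N\|/\hat\lambda_K\le2\delta/a .
\]
Each singular value $s$ of $G$ thus has $|s-1|\le|s^2-1|\le2\delta/a$. Replacing the singular values by $1$ gives an orthogonal $Q$ with $\|G-Q\|\le2\delta/a$. Finally, $\hat b_i-Q'b_i=(G-Q)'b_i+d_i$.
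\end{proof}

\section{Proofs for Section 3}

Throughout, $T$ is large and the estimators are computed with $k=K$. This suffices, because Lemma \ref{lK} shows that $P(\hK=K)\to1$. We abbreviate $\eta_T=m_p\omega_T^{1-q}$. Since $m_p\ge\min(1,c_1)$, we have $\delta_T\le\omega_T\le C\eta_T$.

\subsection{Preliminary lemmas}\label{prelim}

\begin{lem}\label{lconc}
With probability tending to one, $|T^{-1}\sum_t(Z_t-\E Z_t)|\le C\delta_T$ holds simultaneously for $Z_t=y_{it}y_{jt}$, $u_{it}u_{jt}$ and $u_{it}^2u_{jt}^2$ and all $i,j\le p$.
\end{lem}

\begin{proof}
Let $r=\min(r_1,r_2)$. The variables $y_{it}$ and $u_{it}$ have tails at most $Ce^{-cs^r}$, so each $Z_t-\E Z_t$ has tails at most $Ce^{-cs^{r/4}}$. Take $\beta=3\gamma/8$. Then $\kappa^{-1}=\beta^{-1}-r_3^{-1}\ge4/r$, so Bernstein's inequality applies with a common $b$. For $x=C'\sqrt{T\log p}$ with $C'\ge1$, a union bound gives a failure probability of at most
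\[
3p^2\big(Te^{-T^{3\gamma/16}/C}+2p^{-C'^2/C}\big).
\]
This tends to zero for a large fixed $C'$, because $\log p=o(T^{\gamma/6})$ and $1/6<3/16$.
\end{proof}

We work on the event of Lemma \ref{lconc}. There $S_{ii}\le C$ and
\[
\|S-BB'\|_1\le p\|S-\Sigma\|_{\max}+\|\Sigma_u\|_1\le Cp\delta_T,
\]
so Proposition \ref{main} applies. Put $\tB=BQ$ and $\Delta=\hB-\tB$. The rows of $\hB$ and $\tB$ have norm at most $C$, and those of $\Delta$ have norm at most $C\delta_T$. Hence
\begin{equation}\label{norms}
\|V^{-1}\|\le C/p,\qquad \|\hB\|\le C\sqrt p,\qquad \|\Delta\|\le\|\Delta\|_F\le C\sqrt p\,\delta_T .
\end{equation}
Moreover,
\begin{equation}\label{split}
\hB\hB'-BB'=\hB\Delta'+\Delta\tB'=\tB\Delta'+\Delta\tB'+\Delta\Delta'.
\end{equation}
Since $R-\Sigma_u=(S-\Sigma)-(\hB\hB'-BB')$, it follows that
\begin{equation}\label{entry}
\|\hB\hB'-BB'\|_{\max}\le C\delta_T,\qquad \|R-\Sigma_u\|_{\max}\le C\delta_T .
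\end{equation}

\begin{lem}\label{ltheta}
With probability tending to one, $c\le\hat\theta_{ij}\le C$ for all $i,j\le p$.
\end{lem}

\begin{proof}
Let $\tilde f_t=Q'f_t$, so that $y_t=\hB\tilde f_t+u_t-\Delta\tilde f_t$. From $\hat f_t=V^{-1}\hB'y_t$ and $\hat u_t=y_t-\hB\hat f_t$ we get
\[
\hat f_t-\tilde f_t=V^{-1}(\tB'u_t+\Delta'u_t-\hB'\Delta\tilde f_t),\qquad
u_t-\hat u_t=\hB(\hat f_t-\tilde f_t)+\Delta\tilde f_t .
\]
By \eqref{norms} and the bounds on the rows,
\[
\max_i|\hat u_{it}-u_{it}|\le Cw_t,\qquad
w_t=p^{-1}\|B'u_t\|+\delta_T\big(p^{-1/2}\|u_t\|+\|f_t\|\big).
\]
For a series $x=(x_t)$, write $|x|_n=(T^{-1}\sum_t|x_t|^n)^{1/n}$. Assumptions \ref{a2}(iii) and \ref{a4}(iii) give $\E w_t^4\le C(p^{-2}+\delta_T^4)$, so $|w|_4=o_p(1)$.

Let $\theta_{ij}$ be the empirical variance of the series $(u_{it}u_{jt})$. By Lemma \ref{lconc}, $\theta_{ij}=\var(u_{it}u_{jt})+o(1)$ uniformly, so $c\le\theta_{ij}\le C$. The same lemma gives $|u_i|_4\le C$. The empirical standard deviation is a seminorm dominated by $|\cdot|_2$. Therefore, by the Cauchy--Schwarz inequality,
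\[
\max_{i,j}|\hat\theta_{ij}^{1/2}-\theta_{ij}^{1/2}|\le\max_{i,j}|\hat u_i\hat u_j-u_iu_j|_2\le C|w|_4(1+|w|_4)=o_p(1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

By \eqref{entry} and Lemma \ref{ltheta}, for every sufficiently large fixed $C_*$ we have, with probability tending to one,
\[
2\|R-\Sigma_u\|_{\max}\le\tau_{ij}\le C\omega_T\qquad\text{for all }i,j .
\]
On this event we claim that
\begin{equation}\label{thr}
|(\hS_u-\Sigma_u)_{ij}|\le3\min(\tau_{ij},|\sigma_{ij}|)\le C\omega_T^{1-q}|\sigma_{ij}|^q .
\end{equation}
If $i\ne j$ and $|\hat r_{ij}|\le\tau_{ij}$, the error equals $|\sigma_{ij}|$, which is at most $3\tau_{ij}/2$. If $i\ne j$ and $|\hat r_{ij}|>\tau_{ij}$, the error is at most $3\tau_{ij}/2$, while $|\sigma_{ij}|>\tau_{ij}/2$. If $i=j$, the error is at most $\tau_{ii}/2$, and $\tau_{ii}<c_1<\sigma_{ii}$. This proves \eqref{thr}.

Summing over a column gives $\|\hS_u-\Sigma_u\|\le C\eta_T$. If $\eta_T\to0$, then $\lambda_{\min}(\hS_u)\ge c_1/2$, and the last assertion follows from $\hS_u^{-1}-\Sigma_u^{-1}=\hS_u^{-1}(\Sigma_u-\hS_u)\Sigma_u^{-1}$.\qed

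\subsection{Proof of Theorem \ref{t2}}\label{pf2}

We stay on the same event and write $\hS-\Sigma=(\hB\hB'-BB')+(\hS_u-\Sigma_u)$. The entrywise bound is immediate from \eqref{entry} and the first inequality in \eqref{thr}.

For the relative error, $\tB\tB'\preceq\Sigma$ gives $\|\Sigma^{-1/2}\tB\|\le1$, and $\Sigma_u\preceq\Sigma$ gives $\|\Sigma^{-1}\|\le C$. The second form of \eqref{split} now yields
\[
\|\hS-\Sigma\|_\Sigma\le Cp^{-1/2}\big(\|\Delta\|_F+\|\Delta\|_F^2\big)+C\|\hS_u-\Sigma_u\|
\le C(\delta_T+\sqrt p\,\delta_T^2+\eta_T).
\]
This is the stated rate, since $\sqrt p\,\delta_T^2\le2\sqrt p\log p/T+2\delta_T$.

Now let $\eta_T\to0$. Then $\hS\succeq\hS_u\succeq(c_1/2)I_p$ and $\|\hS_u\|\le C$. Multiplying $\hS^{-1}\hB\hB'=I_p-\hS^{-1}\hS_u$ on the right by $\hB V^{-1}$ gives
\[
\|\hS^{-1}\hB\|\le C\|\hB V^{-1}\|\le Cp^{-1/2}.
\]
In the same way, $\|\Sigma^{-1}\tB\|\le C\|\tB(\tB'\tB)^{-1}\|\le Cp^{-1/2}$. By the first form of \eqref{split},
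\[
\Sigma^{-1}-\hS^{-1}=(\hS^{-1}\hB)\Delta'\Sigma^{-1}+\hS^{-1}\Delta(\Sigma^{-1}\tB)'+\hS^{-1}(\hS_u-\Sigma_u)\Sigma^{-1}.
\]
The first two terms have norm at most $C\delta_T$ by \eqref{norms}, and the third has norm at most $C\eta_T$.\qed

\subsection{The estimated number of factors}\label{rank}

Davydov's inequality, applied to each coordinate, gives a constant $C_0$ with
\begin{equation}\label{auto}
\max_t\sum_s|\E u_s'u_t|\le C_0p .
\end{equation}

\begin{lem}\label{lU}
$\|U\|^2=o_p\big((p+T)\log T\big)$.
\end{lem}

\begin{proof}
Let $U_J$ consist of the columns of $U$ in a set $J$ of at most $\ell$ times, and let $Z_J=\|U_J'U_J-\E U_J'U_J\|_F$. By \eqref{auto} and Assumption \ref{a4}(ii),
\begin{equation}\label{block}
\|U_J\|^2\le C_0p+Z_J,\qquad \E Z_J^4\le M\ell^4p^2 .
\end{equation}
If $p>T^2$, taking $\ell=T$ gives $\|U\|^2=O_p(p)$. We may therefore assume $p\le T^2$.

Cut $\{1,\dots,T\}$ into consecutive blocks of length $\ell=\lceil T^{1/5}\rceil$, the last possibly shorter. Put $\rho=(C_0+1)p+T$. By \eqref{block}, the probability that some block has $\|U_J\|^2>\rho$ is at most $TM\ell^4p^2/(p+T)^4\le M\ell^4/T\to0$. So it suffices to show that the matrices
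\[
X_J=\rho^{-1}U_JU_J'\,1\{\|U_J\|^2\le\rho\}
\]
have a sum of norm $o_p(\log T)$. We treat the odd and the even blocks separately. List either family in time order as $X_1,\dots,X_n$, where $n\le2T/\ell$. Its members are at least $\ell$ apart in time, and
\[
0\preceq X_k\preceq I_p,\qquad \E X_k\preceq\rho^{-1}\ell\,\Sigma_u\preceq(c_2\ell/T)I_p .
\]

Fix $\varepsilon>0$, and set $L=\varepsilon\log T$ and $h=4/\varepsilon$, so that $e^{hL}=T^4$. With $A_k=X_1+\dots+X_k$ and $A_0=0$, define $\phi_0=p$ and
\[
\phi_k=\E\big[\tr(e^{hA_k})\,1\{\|A_{k-1}\|\le L\}\big],\qquad
\Gamma_k=e^{hA_k}\,1\{\|A_k\|\le L\}.
\]
Since $\|A_k\|$ is nondecreasing in $k$, we have $\E\,\tr\,\Gamma_k\le\phi_k$. The entries of $\Gamma_{k-1}$ are bounded by $T^4$, and those of $e^{hX_k}$ by $e^h$. The Golden--Thompson inequality, followed by Davydov's inequality for each of the $p^2$ terms of the trace, gives
\[
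\phi_k\le\E\,\tr(\Gamma_{k-1}e^{hX_k})\le\tr\big(\E\Gamma_{k-1}\,\E e^{hX_k}\big)+Cp^2T^4e^h\alpha(\ell)^{1/2}.
\]
The last term is at most $1/T$ for large $T$, and $e^{hX_k}\preceq I_p+e^hX_k$. Hence
\[
\phi_k\le(1+c_2e^h\ell/T)\phi_{k-1}+1/T,\qquad\text{so}\qquad \phi_k\le\exp(2c_2e^h)(p+1)\quad(k\le n).
\]
By Markov's inequality,
\[
P(\|A_n\|>L)=\sum_{k=1}^nP(\|A_{k-1}\|\le L<\|A_k\|)\le T^{-4}\sum_{k=1}^n\phi_k=O(1/T).
\]
As $\varepsilon$ was arbitrary, $\|A_n\|=o_p(\log T)$.
\end{proof}

\begin{lem}\label{lK}
$P(\hK=K)\to1$.
\end{lem}

\begin{proof}
Both penalties tend to zero. Because $T=o(p^2)$, both also satisfy $g\ge c\frac{p+T}{pT}\log T$. By \eqref{entry}, $W_K=p^{-1}\tr R$ lies between two positive constants with probability tending to one.

If $k<K$, then $W_k\ge W_K+\hat\lambda_K/p\ge(1+c)W_K$. Hence $\log W_k-\log W_K\ge\log(1+c)>Kg$, and $k$ does not minimize \eqref{Khat}.

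Now let $K<k\le\bar K$. Since $Y-U$ has rank at most $K$, Weyl's inequality gives $\hat\lambda_{K+1}\le\|U\|^2/T$. By Lemma \ref{lU},
\[
0\le W_K-W_k\le\bar K\|U\|^2/(pT)=o_p(g).
\]
So $\log W_K-\log W_k<g$ with probability tending to one, and again $k$ does not minimize \eqref{Khat}.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

The definitions give $\hF'\hF=TI_K$ and $\hB'=T^{-1}\hF'Y'=T^{-1}\hF'(FB'+U')$. Substituting in \eqref{eig},
\[
G'-H=T^{-1}V^{-1}\hF'U'B .
\]
Since $\E\|U'B\|_F^2=T\,\tr(B'\Sigma_uB)\le CpT$, we get $\|G'-H\|=O_p(p^{-1/2})$. The first assertion follows from $\hat b_i-Hb_i=(G'-H)b_i+d_i$ and $\|d_i\|\le C\delta_T$.

For the second we follow Bai (2003) and FLM. The same substitution in $\hat f_t=V^{-1}\hB'(Bf_t+u_t)$ gives
\[
\hat f_t-Hf_t=(G'-H)f_t+T^{-1}V^{-1}\hF'(FB'u_t+U'u_t).
\]
We have $\|F\|=O_p(\sqrt T)$, and $\|\E U'u_t\|\le C_0p$ by \eqref{auto}. So, uniformly in $t$,
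\[
\|\hat f_t-Hf_t\|\le O_p(1)\Big(\frac1{\sqrt T}+\frac{v_t}{\sqrt p}\Big),\qquad
v_t=\|f_t\|+\frac{\|B'u_t\|}{\sqrt p}+\frac{\|U'u_t-\E U'u_t\|}{\sqrt{pT}} .
\]
Assumptions \ref{a2}(iii) and \ref{a4} give $\E v_t^4\le C$, and hence $\max_{t\le T}v_t=O_p(T^{1/4})$.\qed

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item \textsc{Ahlswede, R.} and \textsc{Winter, A.} (2002). Strong converse for identification via quantum channels. \textit{IEEE Trans. Inform. Theory} \textbf{48}, 569--579.
\item \textsc{Amengual, D.} and \textsc{Watson, M.} (2007). Consistent estimation of the number of dynamic factors in a large $N$ and $T$ panel. \textit{J. Bus. Econom. Statist.} \textbf{25}, 91--96.
\item \textsc{Bai, J.} (2003). Inferential theory for factor models of large dimensions. \textit{Econometrica} \textbf{71}, 135--171.
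\item \textsc{Bai, J.} and \textsc{Ng, S.} (2002). Determining the number of factors in approximate factor models. \textit{Econometrica} \textbf{70}, 191--221.
\item \textsc{Bai, J.} and \textsc{Ng, S.} (2020). Simpler proofs for approximate factor models of large dimensions. arXiv:2008.00254.
\item \textsc{Banna, M., Merlev\`ede, F.} and \textsc{Youssef, P.} (2016). Bernstein type inequality for a class of dependent random matrices. \textit{Random Matrices Theory Appl.} \textbf{5}. arXiv:1504.05834.
\item \textsc{Barigozzi, M.} (2022). Principal component analysis for high-dimensional approximate factor models in time series: assumptions, asymptotic theory, and identification. arXiv:2211.01921.
\item \textsc{Bhatia, R.} (1997). \textit{Matrix Analysis}. Springer, New York.
\item \textsc{Bickel, P.} and \textsc{Levina, E.} (2008). Covariance regularization by thresholding. \textit{Ann. Statist.} \textbf{36}, 2577--2604.
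\item \textsc{Cai, T.} and \textsc{Liu, W.} (2011). Adaptive thresholding for sparse covariance matrix estimation. \textit{J. Amer. Statist. Assoc.} \textbf{106}, 672--684.
\item \textsc{Cape, J., Tang, M.} and \textsc{Priebe, C.} (2019). The two-to-infinity norm and singular subspace geometry with applications to high-dimensional statistics. \textit{Ann. Statist.} \textbf{47}, 2405--2439.
\item \textsc{Chamberlain, G.} and \textsc{Rothschild, M.} (1983). Arbitrage, factor structure, and mean-variance analysis on large asset markets. \textit{Econometrica} \textbf{51}, 1281--1304.
\item \textsc{Damle, A.} and \textsc{Sun, Y.} (2020). Uniform bounds for invariant subspace perturbations. \textit{SIAM J. Matrix Anal. Appl.} \textbf{41}. arXiv:1905.07865.
\item \textsc{Davydov, Yu.} (1968). Convergence of distributions generated by stationary stochastic processes. \textit{Theory Probab. Appl.} \textbf{13}, 691--696.
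\item \textsc{Fan, J., Liao, Y.} and \textsc{Mincheva, M.} (2011). High dimensional covariance matrix estimation in approximate factor models. \textit{Ann. Statist.} \textbf{39}, 3320--3356.
\item \textsc{Fan, J., Liao, Y.} and \textsc{Mincheva, M.} (2013). Large covariance estimation by thresholding principal orthogonal complements. \textit{J. R. Stat. Soc. B} \textbf{75}, 603--680. arXiv:1201.0175.
\item \textsc{Fan, J., Liu, H.} and \textsc{Wang, W.} (2018). Large covariance estimation through elliptical factor models. \textit{Ann. Statist.} \textbf{46}, 1383--1414.
\item \textsc{Fan, J., Wang, W.} and \textsc{Zhong, Y.} (2018). An $\ell_\infty$ eigenvector perturbation bound and its application to robust covariance estimation. \textit{J. Mach. Learn. Res.} \textbf{18}. arXiv:1603.03516.
\item \textsc{Habibnia, A.} and \textsc{Kazemzadeh, H.} (2026). Quantum algorithms for high-dimensional covariance matrix estimation: statistical accuracy and computational cost. arXiv:2612.14825.
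\item \textsc{Merlev\`ede, F., Peligrad, M.} and \textsc{Rio, E.} (2011). A Bernstein type inequality and moderate deviations for weakly dependent sequences. \textit{Probab. Theory Related Fields} \textbf{151}, 435--474. arXiv:0902.0582.
\item \textsc{Rothman, A., Levina, E.} and \textsc{Zhu, J.} (2009). Generalized thresholding of large covariance matrices. \textit{J. Amer. Statist. Assoc.} \textbf{104}, 177--186.
\item \textsc{Tropp, J.} (2012). User-friendly tail bounds for sums of random matrices. \textit{Found. Comput. Math.} \textbf{12}, 389--434.
\item \textsc{Zhang, Y., Barigozzi, M.} and \textsc{Cho, H.} (2026). Simultaneous inference for high-dimensional factor models. arXiv:2612.33966.
\end{list}

\end{document}
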